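\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Traveling waves and cavitation]{Ground state traveling waves and cavitation in the Euler--Korteweg problem}
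\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Euler--Korteweg system
\[
\partial_t\rho+\div(\rho u)=0,\qquad
\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla p(\rho)=\rho\nabla\Big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\nabla\rho|^2\Big)
\]
has a nonconstant irrotational traveling wave of finite energy at every subsonic speed and in every dimension $N\ge2$. The admissible capillarities include Korteweg's constant one. The wave has a continuous density, is smooth outside a compact vacuum set, and satisfies the conservation laws across that set. We also show that vacuum cannot be avoided: for constant $K$ and a polytropic pressure, every slow wave has a vacuum set of positive $(N-1)$-dimensional measure. Thus the Jones--Roberts prediction of waves at all subsonic speeds is false for classical solutions of Korteweg's model, and true once cavitation is allowed. The waves are found by minimizing a nonsmooth action over a Poho\v{z}aev set, in a class of potentials which may jump across vacuum.
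\end{abstract}

\maketitle

\section{Introduction}

This paper deals with localized traveling waves of the system
\begin{equation}\label{eq:EK}
\left\{\begin{aligned}
&\partial_t\rho+\div(\rho u)=0,\\
&\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla p(\rho)=\rho\nabla\Big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\nabla\rho|^2\Big),
\end{aligned}\right.\qquad x\in\R^N,\ N\ge2.
\end{equation}
It describes an inviscid fluid with density $\rho$, velocity $u$ and pressure $p$, whose free energy contains the capillary term $\frac12K(\rho)|\nabla\rho|^2$. In the classical theory of van der Waals and Korteweg, $K$ is constant. With $K$ constant, $N=2$ and $p(\rho)=\rho^2/2$, \eqref{eq:EK} is also the shallow water system with surface tension. For $K$ proportional to $1/\rho$ it is the hydrodynamic form of a nonlinear Schr\"odinger equation.

We look for potential flows $u=\nabla\vp$ which depend only on $x-cte_1$ and tend to the state $(\rho,u)=(1,0)$ at infinity. Put
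\[
G(\rho):=\rho\int_1^\rho\frac{p(t)-p(1)}{t^2}\,dt,\qquad c_s:=\sqrt{p'(1)} .
\]
Then $G(1)=G'(1)=0$, $G''(1)=c_s^2$, $\rho G'-G=p-p(1)$, and $c_s$ is the speed of sound. Formally, the waves of speed $c$ are the critical points of the action
\begin{equation}\label{eq:I}
I:=T+A+V-cP,
\end{equation}
where
\[
T:=\frac12\int K(\rho)|\nabla\rho|^2,\quad A:=\frac12\int\rho|u|^2,\quad V:=\int G(\rho),\quad P:=\int(\rho-1)u_1 .
\]
Integrals without a domain are over $\R^N$. The functional $I$ degenerates at $\rho=0$. Near vacuum the energy $T+A+V$ gives no control of $\nabla\vp$, limits of potentials may be discontinuous, and the above formula for the momentum $P$ loses its meaning.

For the Gross--Pitaevskii equation, Jones and Roberts \cite{JR} predicted finite energy waves at every speed $c\in(0,c_s)$. After the works \cite{BS,BGS}, this was proved by Mari\c{s} \cite{Ma} for $N\ge3$ and general nonlinearities. For $N=2$ it was proved by Bellazzini and Ruiz \cite{BR} for almost every speed, and recently by Gui, Lai, Qin and Wei \cite{GLQW} for every speed. These results use the complex wave function, for which vacuum is a regular value of the unknown. For constant $K$ there is no such change of variables, and much less is known. Planar waves are studied in \cite{BDDJ} and their transverse instability in \cite{Pa}. Audiard \cite{Au} constructed the first localized waves for a general capillarity. They are two-dimensional and have small energy and small amplitude. Their transonic limit is described in \cite{Va}. For $N\ge3$, small irrotational solutions scatter \cite{AH}. As far as we know, the question whether waves exist in the whole subsonic range has remained open for constant $K$ in every dimension $N\ge2$.

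Our aim is to answer this question. The method comes from the work of Bieganowski, Ikoma and Mederski \cite{BIM} on the Born--Infeld equation, where a nonsmooth functional is minimized directly over a Poho\v{z}aev set.

\subsection{Waves of every subsonic speed}

We make the following assumptions.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} $K\in\cC^\infty((0,\infty))$ is positive and
$\displaystyle-2<\liminf_{\rho\to0}\frac{\rho K'(\rho)}{K(\rho)}\le\limsup_{\rho\to0}\frac{\rho K'(\rho)}{K(\rho)}<\infty$;
\item\label{A2} $p\in\cC([0,\infty))\cap\cC^\infty((0,\infty))$ and $p'(1)>0$;
\item\label{A3} there is $\bar\rho>1$ such that $G'(\rho)\ge c_s^2/2$ for $\rho\ge\bar\rho$.
\end{enumerate}
They hold for $K=\rho^\alpha$ with $\alpha>-2$ and $p=\rho^\gamma$ with $\gamma\ge1$. The pressure need not be monotone, and $G$ may change sign. By \eqref{A2}, $G$ and $\rho G'$ extend continuously to $\rho=0$.

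It is convenient to use the variable $s$ and the function $\kappa$ defined by
\[
s=s(\rho):=\int_0^\rho\sqrt{K(t)}\,dt,\qquad \kappa(s):=\rho\sqrt{K(\rho)},\qquad s_*:=s(1),\qquad \bar s:=s(\bar\rho).
\]
Throughout, $\rho$ and $s$ are related in this way. For $K\equiv1$ we simply have $s=\kappa=\rho$. In general $T=\frac12\int|\nabla s|^2$ and $d\rho/ds=\rho/\kappa$. Since $\kappa'(s)=1+\rho K'/(2K)$, condition \eqref{A1} shows that $\kappa'$ is bounded and $\kappa(s)$ is comparable to $s$ as long as $\rho$ stays bounded.

With $v:=u-ce_1$, the conservation laws \eqref{eq:EK} for a traveling wave become
\begin{equation}\label{eq:TW}
\div(\rho v)=0,\qquad
\div(\rho v\otimes v+\nabla s\otimes\nabla s)+\nabla p(\rho)=\nabla\Big(\div(\kappa\nabla s)+\big(\tfrac12-\kappa'\big)|\nabla s|^2\Big).
\end{equation}
This is the usual formulation for finite energy weak solutions with vacuum, see \cite{AM,AC}.

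\begin{Def}\label{def:TW}
A \emph{traveling wave} with speed $c$ is a pair $(\rho,\vp)$ with the following properties.
\begin{enumerate}[label=(W\arabic*),ref=W\arabic*]
\item\label{W1} $\rho:\R^N\to[0,\infty)$ is continuous and tends to $1$ at infinity. Both $\rho$ and the real valued function $\vp$ are smooth outside the compact \emph{vacuum set} $Z:=\{\rho=0\}$.
\item\label{W2} $s-s_*\in H^1(\R^N)$ and $\sqrt\rho\,u\in L^2(\R^N)$, where $u:=\nabla\vp$ outside $Z$ and $u:=0$ on $Z$.
\item\label{W3} The equations \eqref{eq:TW} hold in $\mathcal D'(\R^N)$, and Bernoulli's law
\begin{equation}\label{eq:Bern}
\Delta s=\frac\rho\kappa\,\cB,\qquad \cB:=\frac12|u|^2-cu_1+G'(\rho),
\end{equation}
holds in $\R^N\setminus Z$.
\end{enumerate}
The wave is \emph{nonconstant} if $\rho\not\equiv1$, and \emph{classical} if $Z=\emptyset$.
\end{Def}

If $\R^N\setminus Z$ is connected, then \eqref{eq:Bern} is automatic. Indeed, \eqref{eq:TW} says that $\sqrt K\Delta s-\cB$ is constant there, and by \eqref{W2} the constant is zero.

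The momentum of a wave with vacuum, and hence its action, is defined in Section~\ref{sec:pre}. Our first result is the following.

\begin{Th}\label{th:1}
Let $N\ge2$ and assume \eqref{A1}--\eqref{A3}. For every $c\in(0,c_s)$ there is a nonconstant traveling wave $(\rho,\vp)$ with speed $c$. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\rho\le\bar\rho$, and the wave minimizes $I$ on the Poho\v{z}aev set \eqref{eq:M}, with $I=\frac2NT>0$;
\item its action does not exceed that of any nonconstant classical traveling wave with speed $c$.
\end{enumerate}
\end{Th}

\subsection{Cavitation of slow waves}

Now let the capillarity be constant. We add the assumption
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*,start=4]
\item\label{A4} $G(\rho)>0$ for $\rho\in[0,\infty)\setminus\{1\}$, and $G'$ is bounded near $0$.
\end{enumerate}
It holds for $p=\rho^\gamma$ with $\gamma>1$. We write $\cH^{N-1}$ for the $(N-1)$-dimensional Hausdorff measure.

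\begin{Th}\label{th:2}
Let $N\ge2$, $K\equiv1$, and assume \eqref{A2}--\eqref{A4}. There is $c_0=c_0(N,p)\in(0,c_s)$ such that every nonconstant traveling wave with speed $c\in(0,c_0)$ satisfies
\[
\cH^{N-1}(Z)>0 .
\]
In particular, there is no nonconstant classical traveling wave with such a speed, and the waves given by Theorem~\ref{th:1} contain vacuum.
\end{Th}

\begin{Rem}
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{th:2} needs no minimality, symmetry or bound on the energy. It is a multidimensional effect, since planar solitary waves of a polytropic fluid have positive density at all speeds in $(0,c_s)$. It also differs from the picture in \cite{JR,BS}, where slow waves vanish on vortices of codimension two.
\item For $K$ proportional to $1/\rho$, a wave from Theorem~\ref{th:1} with $Z\ne\emptyset$ solves the hydrodynamic system but need not come from a solution of the Schr\"odinger equation. So we do not recover the results of \cite{Ma,GLQW}.
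\item We do not determine the exact range of speeds at which cavitation occurs, and we do not study the fine structure of $Z$ or stability.
\end{enumerate}
\end{Rem}

\subsection{Comments}

Three ingredients are taken from \cite{BIM}. The first is the dilation $\vp\mapsto\theta\vp(\cdot/\theta)$, which leaves the values of the gradient unchanged. There it preserves the constraint $|\nabla\vp|\le1$. Here, combined with $\rho\mapsto\rho(\cdot/\theta)$, it preserves the values of the density and of the velocity. As a result $A$, $V$ and $P$ all scale like $\theta^N$, and $I$ acquires the structure of a Berestycki--Lions functional \cite{BL}. (The Poho\v{z}aev constraint of \cite{Ma} comes from a different dilation, in the transverse variables only.) The second ingredient is a profile decomposition used to pick one profile whose Poho\v{z}aev functional is nonpositive. The third is the observation that projecting a competitor onto the Poho\v{z}aev set changes the action only to second order. This makes the constraint natural without any differentiable structure.

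The new difficulties come from vacuum. Minimizing sequences can open thin layers of vacuum across which $\vp$ jumps, so we face a free discontinuity problem. We define the momentum by comparing $\vp$ with a Lipschitz function, obtained by a truncation in the spirit of \cite{AF,Am,CCS}. The same truncation shows that the negative part of the action is carried by a set which is tight up to translations. Regions enclosed by vacuum, where the potentials may diverge, are handled as in \cite{CC}.

In the plane the dilation gives no projection. We minimize under an inequality constraint as in \cite{BrL}, and project by stretching one variable. Finally, we turn the second order estimate into a local quasi-minimality property. This gives regularity by the energy decay method of \cite{GG,HKL}, with a comparison function which cuts the potential along an artificial layer of vacuum.

Theorem~\ref{th:2} rests on a special feature of constant capillarity: Bernoulli's law bounds $u$ in $L^2$ without the weight $\rho$. If $\vp$ cannot jump, the momentum is then controlled by the energy, which is impossible at small speeds.

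Section~\ref{sec:pre} contains the functional setting and Section~\ref{sec:prof} the profile decomposition. The minimization problem is solved in Section~\ref{sec:min}. Theorems~\ref{th:1} and~\ref{th:2} are proved in Sections~\ref{sec:reg} and~\ref{sec:cav}, respectively.

\section{Functional setting and preliminary properties}\label{sec:pre}

Until the end of Section~\ref{sec:reg} we assume \eqref{A1}--\eqref{A3} and fix $c\in(0,c_s)$. We set
\[
G_c(\rho):=G(\rho)-\frac{c^2}2\rho,\qquad e:=|\nabla s|^2+\rho|v|^2,\qquad \cL:=\frac12e+G_c(\rho),
\]
so that $\cB=\frac12|v|^2+G_c'(\rho)$. A \emph{cut-off} is a function $\zeta\in\cC^1([0,\infty))$ which vanishes near $0$.

\subsection{The energy space}

Let $X$ be the set of pairs $U=(s,\vp)$ of measurable real valued functions with the following properties. We have $s\ge0$, $\rho\in L^\infty(\R^N)$ and $s-s_*\in H^1(\R^N)$. Moreover, there is a measurable vector field $u$, vanishing on $\{s=0\}$, such that $\sqrt\rho\,u\in L^2(\R^N)$ and
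\begin{equation}\label{eq:X}
\nabla\big(\zeta(s)\psi(\vp)\big)=\zeta'(s)\psi(\vp)\nabla s+\zeta(s)\psi'(\vp)u\quad\text{in }\mathcal D'(\R^N)
\end{equation}
for every cut-off $\zeta$ and every $\psi\in\cC^1_c(\R)$. Every traveling wave belongs to $X$. The field $u$ is unique, and $u=\nabla\wt\vp$ a.e. on any subset of $\{s>0\}$ on which $\vp$ equals a Sobolev function $\wt\vp$. The functionals $T$, $A$, $V$ are finite on $X$.

By dominated convergence, \eqref{eq:X} extends to all $\psi\in\cC^1(\R)$ with $\psi$ and $\psi'$ bounded. It also yields a chain rule. Let $h(x,s,t)$ be of class $\cC^1$ and independent of $t$ for $s\le\eps$. Assume that $h$ and its first derivatives are bounded when $(x,s)$ stays bounded. Then
\begin{equation}\label{eq:chain}
h(\cdot,s,\vp)\in H^1_\loc(\R^N),\qquad \nabla\big(h(\cdot,s,\vp)\big)=\nabla_xh+h_s\nabla s+h_tu .
\end{equation}
To see this, apply the usual chain rule to $h(x,s,\zeta(s)\psi_k(\vp))$, where $\zeta=1$ on $[\eps/2,\infty)$ and the $\psi_k$ are smooth truncations of the identity, and let $k\to\infty$. In particular, \eqref{eq:X} holds for $(\vp,u)$ if and only if it holds for $(\Phi,v)$, where
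\[
\Phi:=\vp-cx_1 .
\]
We use $(s,\vp)$ and $(s,\Phi)$ interchangeably to describe an element of $X$.

\subsection{The momentum}

Since $c<c_s$, there are $\delta\in(0,\frac12)$ and $\beta\in(0,\frac18)$ such that
\begin{equation}\label{eq:sub}
c|\rho-1||u|-\frac12\rho|u|^2-G(\rho)\le-2\beta\big(\rho|u|^2+(\rho-1)^2\big)\qquad\text{if }|\rho-1|\le\delta .
\end{equation}
Fix a cut-off $0\le\zeta_0\le1$ which equals $1$ where $|\rho-1|\le\delta/2$ and $0$ where $|\rho-1|\ge\delta$. For $U\in X$ put
\[
f:=|x|^{1-N}*|\nabla\zeta_0(s)|,\qquad g:=\zeta_0(s)|u|,
\]
and let $g^*$ be the Hardy--Littlewood maximal function of $g$. For a constant $\tau=\tau(N)>0$ chosen below and for $\lambda\ge1$, set
\[
\Omega:=\{f>\tau\},\qquad\omega_\lambda:=\Omega\cup\{g^*>\lambda\}.
\]
The weak type estimate for Riesz potentials and the maximal theorem \cite{St} give
\begin{equation}\label{eq:meas}
|\Omega|\le C\|\nabla\zeta_0(s)\|_1^{\frac N{N-1}}\le C\Big(T(U)\,\big|\{|\rho-1|>\delta/2\}\big|\Big)^{\frac N{2N-2}},\qquad
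|\{g^*>\lambda\}|\le\frac{CA(U)}{\lambda^2}.
\end{equation}

\begin{Lem}\label{lem:lip}
If $\tau$ is small, then $|\rho-1|<\delta$ a.e. outside $\Omega$. Moreover, for every $\lambda\ge1$ there is a $C\lambda$-Lipschitz function $\wt\vp_\lambda$ on $\R^N$ which equals $\vp$ a.e. outside $\omega_\lambda$.
\end{Lem}

\begin{proof}
Since $1-\zeta_0(s)\in W^{1,1}(\R^N)$, we have $1-\zeta_0(s)\le Cf$ a.e. For small $\tau$ this gives $\zeta_0(s)\ge\frac12$ a.e. outside $\Omega$, and the first claim follows.

For rational numbers $a<b$ let $h:=\zeta_0(s)\min\{(\vp-a)_+,b-a\}$. By \eqref{eq:X} and approximation, $h\in H^1_\loc$ and $|\nabla h|\le g+(b-a)|\nabla\zeta_0(s)|$. For $x,y$ outside a null set, which we can take independent of $a$ and $b$, the pointwise Poincar\'e inequality gives
\begin{align*}
|h(x)-h(y)|&\le C\sum_{z\in\{x,y\}}\int_{B_{2|x-y|}(z)}\frac{|\nabla h(\xi)|}{|\xi-z|^{N-1}}\,d\xi\\
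&\le C|x-y|\big(g^*(x)+g^*(y)\big)+C(b-a)\big(f(x)+f(y)\big).
\end{align*}
Let $x,y\notin\omega_\lambda$ and $\vp(x)<a<b<\vp(y)$. The left-hand side is at least $(b-a)/2$. If $8C\tau\le1$, we obtain $b-a\le8C\lambda|x-y|$. Hence $\vp$ is $8C\lambda$-Lipschitz outside $\omega_\lambda$ and a null set, and we take a Lipschitz extension.
\end{proof}

We call $\wt\vp\in H^1_\loc(\R^N)$ a \emph{representative} of $\vp$ if $\nabla\wt\vp\in L^2(\R^N)$ and $|\{\wt\vp\ne\vp\}|<\infty$. A Lipschitz function with the latter property is automatically a representative. In particular, so is $\wt\vp_\lambda$. We define
\[
P(U):=\int\big(\rho u_1-\partial_1\wt\vp\big),\qquad W:=cP-A-V,\qquad I:=T-W .
\]
The integrand belongs to $L^1$, because it equals $(\rho-1)u_1$ outside a set of finite measure. The difference of two representatives vanishes outside a set of finite measure and has its gradient in $L^2$. By the Sobolev inequality it belongs to $W^{1,1}(\R^N)$. Hence $P$ does not depend on the representative. For classical waves we can take $\wt\vp=\vp$ and recover \eqref{eq:I}.

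We have $W(U)=\int w$, where
\begin{equation}\label{eq:w}
w:=c(\rho u_1-\partial_1\wt\vp)-\frac12\rho|u|^2-G(\rho)=-\frac12\rho|v|^2-G_c(\rho)-c\,\partial_1\wt\vp .
\end{equation}
If $\wh U\in X$ coincides with $U$ outside a ball $B$, the same representative serves for both, and therefore
\begin{equation}\label{eq:local}
I(\wh U)-I(U)=\int_B\big(\wh\cL-\cL\big).
\end{equation}
Here and below, hats mark the quantities associated with $\wh U$. By \eqref{eq:w} and \eqref{A3}, replacing $s$ with $\min\{s,\bar s\}$ does not increase $T$ and does not decrease $W$.

Let $w_\lambda$ be the density \eqref{eq:w} formed with $\wt\vp_\lambda$.

\begin{Lem}\label{lem:coer}
There is $C>0$ such that for all $U\in X$ with $\rho\le\bar\rho$ and all $\lambda\ge1$,
\begin{gather}
w_\lambda\le-2\beta\big(\rho|u|^2+(\rho-1)^2\big)+C\lambda\one_{\omega_\lambda}\quad\text{a.e.},\label{eq:wpt}\\
W(U)+2\beta\big(A(U)+\|\rho-1\|_2^2\big)\le
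\begin{cases}C\,T(U)^{\frac N{N-2}}&\text{if }N\ge3,\\ C\,T(U)\|\rho-1\|_2^2&\text{if }N=2.\end{cases}\label{eq:coer}
\end{gather}
\end{Lem}

\begin{proof}
Outside $\omega_\lambda$ we have $\nabla\wt\vp_\lambda=u$ and $|\rho-1|<\delta$, so \eqref{eq:sub} applies. On $\omega_\lambda$ we use $c\rho|u|\le\frac14\rho|u|^2+c^2\bar\rho$ and $|\nabla\wt\vp_\lambda|\le C\lambda$. This proves \eqref{eq:wpt}.

Integrate \eqref{eq:wpt} and use \eqref{eq:meas}, with $\lambda$ fixed so large that the term $CA(U)/\lambda$ is at most $2\beta A(U)$. We find that the left-hand side of \eqref{eq:coer} is at most $C|\Omega|$. Finally, $|\{|\rho-1|>\delta/2\}|$ is bounded by $C\|\rho-1\|_2^2$, and also by $CT(U)^{N/(N-2)}$ if $N\ge3$.
\end{proof}

\subsection{The stress tensor and the Poho\v{z}aev identity}

Put
\[
S:=\nabla s\otimes\nabla s+\rho v\otimes v-\cL\,\mathrm{Id}.
\]

\begin{Lem}\label{lem:stress}
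Let $(\rho,\vp)$ satisfy \eqref{W1}, \eqref{W2}, \eqref{eq:Bern} and $\div(\rho v)=0$ in $\R^N$.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $\rho\le\bar\rho$, and the second equation in \eqref{eq:TW} is equivalent to $\div S=0$.
\item If $(\rho,\vp)$ is a traveling wave, $|Z|=0$ and $\vp\in H^1_\loc(\R^N)$, then $2A=cP$ and $NI=2T$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) By \eqref{A3} and \eqref{eq:Bern}, $s$ is subharmonic on the bounded open set $\{\rho>\bar\rho\}$. So this set is empty. Let
\begin{equation}\label{eq:ht}
h_t(s):=\min\{(s/t-1)_+,1\},\qquad t>0.
\end{equation}
Test \eqref{eq:Bern} with $\eta\kappa(s)h_t(s)$, where $\eta\in\cC_c^\infty(\R^N)$. We have $|\kappa h_t'|\le C\one_{\{t<s<2t\}}$, and $\nabla s=0$ a.e. on $Z$. Letting $t\to0$ we get
\[
\div(\kappa\nabla s)-\kappa'|\nabla s|^2=\rho\cB=\frac12\rho|v|^2+G_c(\rho)+p(\rho)-p(1)\quad\text{in }\mathcal D'(\R^N).
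\]
Thus $\cL=\div(\kappa\nabla s)+(\frac12-\kappa')|\nabla s|^2-p(\rho)+p(1)$, which proves the equivalence.

(ii) Here $\nabla\vp=u\in L^2(\R^N)$, so $P=\int(\rho-1)u_1$. The field $J:=\rho v+ce_1=\rho u-c(\rho-1)e_1$ is in $L^2$ and is divergence free. Hence $0=\int J\cdot u=2A-cP$. Consider
\[
\wt S_{ij}:=\partial_is\,\partial_js+u_iJ_j-(\cL+cu_1)\delta_{ij}=S_{ij}+c\,\delta_{i1}\rho v_j+c(u_i\delta_{j1}-u_1\delta_{ij}).
\]
The second expression shows that $\sum_j\partial_j\wt S_{ij}=0$. The first shows that $\wt S\in L^1$, because $\cL+cu_1=\frac12|\nabla s|^2-w$. Testing with $x\,\eta(x/R)$, where $\eta(0)=1$, and letting $R\to\infty$, we obtain $0=\int\operatorname{tr}\wt S=2T-NI$.
\end{proof}

\section{A profile decomposition in the presence of vacuum}\label{sec:prof}

For $b\in\{0,\beta\}$ write $W_b(U):=W(U)+b\|\rho-1\|_2^2$. Only one-sided estimates are needed, so we never have to split off a remainder.

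\begin{Prop}\label{prop:prof}
Let $U_n\in X$ satisfy $\rho_n\le\bar\rho$, and let $T(U_n)+A(U_n)+\|\rho_n-1\|_2$ be bounded. Then there are $U^j\in X$, $j\in\N$, with $\rho^j\le\bar\rho$, such that along a subsequence
\[
\sum_{j=1}^\infty T(U^j)\le\liminf_{n\to\infty}T(U_n),\qquad
\limsup_{n\to\infty}W_b(U_n)\le\liminf_{J\to\infty}\sum_{j=1}^JW_b(U^j)\quad\text{for }b\in\{0,\beta\}.
\]
\end{Prop}

\begin{proof}
We pass to subsequences without changing the notation.

\emph{Step 1: the centers.} The functions $|\nabla\zeta_0(s_n)|$ are bounded in $L^1\cap L^2$. Hence $\nabla f_n$ is bounded in $L^2$ and $|\{f_n>\tau/2\}|$ is bounded. It follows that $F_n:=(f_n-\tau/2)_+$ is bounded in $W^{1,1}(\R^N)$. Since $\Omega_n=\{F_n>\tau/2\}$, the H\"older and Sobolev inequalities give, for every unit cube $Q$,
\[
|\Omega_n\cap Q|\le C\int_QF_n^{1+1/N}\le C\Big(\int_QF_n\Big)^{1/N}\|F_n\|_{W^{1,1}(Q)} .
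\]
Choose successively distinct lattice cubes $Q_n^1,Q_n^2,\dots$, each maximizing $\int_QF_n$ among the cubes not yet chosen. All cubes except the first $k$ satisfy $\int_QF_n\le C/k$. Summing over them, we get
\[
\Big|\Omega_n\setminus\bigcup_{i\le k}Q_n^i\Big|\le Ck^{-1/N}.
\]
By a diagonal argument, for all $i,i'$ the distance between $Q_n^i$ and $Q_n^{i'}$ either stays bounded or tends to infinity. Take the center of one cube from each class of cubes at bounded distance. If there are only finitely many classes, add arbitrary sequences diverging from these and from each other. We obtain points $y_n^j$, $j\in\N$, with $|y_n^i-y_n^j|\to\infty$ for $i\ne j$. For every $\eps>0$ there are $J_\eps$ and $R_\eps$ such that
\begin{equation}\label{eq:tight}
\limsup_{n\to\infty}\Big|\Omega_n\setminus\bigcup_{j\le J_\eps}B_{R_\eps}(y_n^j)\Big|\le\eps .
\end{equation}

\emph{Step 2: the profiles.} Fix $j$, translate so that $y_n^j=0$, and add a constant to $\vp_n$ and its truncations so that $\wt\vp_{n,1}(0)=0$. For $\lambda\in\N$, the function $\wt\vp_{n,\lambda}-\wt\vp_{n,1}$ is $C\lambda$-Lipschitz and vanishes a.e. outside $\omega_{n,1}$, whose measure is bounded. So it is bounded uniformly in $n$. We may therefore assume that
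\begin{gather*}
\wt\vp_{n,\lambda}\to\phi_\lambda\ \text{ locally uniformly, for every }\lambda\in\N,\\
s_n\to s\ \text{ a.e. and weakly in }H^1_\loc,\qquad \sqrt{\rho_n}\,v_n\rightharpoonup\Lambda\ \text{ in }L^2_\loc .
\end{gather*}
For each cut-off $\zeta$ the functions $\zeta(s_n)\arctan\Phi_n$ are bounded in $H^1_\loc$. Hence we may also assume that $\Phi_n\to\Phi^*\in[-\infty,\infty]$ a.e. on $\{s>0\}$. Let $\Sigma:=\{s>0,\ |\Phi^*|<\infty\}$ and define
\[
(\Phi,v):=(\Phi^*,\rho^{-1/2}\Lambda)\ \text{ on }\Sigma,\qquad(\Phi,v):=(0,0)\ \text{ outside }\Sigma .
\]
Passing to the limit in \eqref{eq:X}, with the convention $\psi(\pm\infty)=\psi'(\pm\infty)=0$, gives
\[
\nabla\big(\zeta(s)\psi(\Phi^*)\big)=\zeta'(s)\psi(\Phi^*)\nabla s+\zeta(s)\psi'(\Phi^*)v .
\]
Take $\psi(\cdot/k)$ with $\psi(0)=1$ and let $k\to\infty$. We find $\nabla(\zeta(s)\one_\Sigma)=\zeta'(s)\one_\Sigma\nabla s$. Since
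\[
\zeta(s)\psi(\Phi)=\zeta(s)\psi(\Phi^*)+\psi(0)\zeta(s)(1-\one_\Sigma),
\]
the triple $(s,\Phi,v)$ satisfies \eqref{eq:X}. Put $\vp:=\Phi+cx_1$ and $u:=(v+ce_1)\one_{\{s>0\}}$.

For a.e. $x$ the following holds: if $x\notin\omega_{n,\lambda}$ for infinitely many $n$, then $x\in\Sigma$ and $\vp(x)=\phi_\lambda(x)$. By Fatou's lemma, $\R^N\setminus\Sigma$ and $\{\vp\ne\phi_\lambda\}$ have finite measure. On $\Sigma$, the field $\sqrt\rho\,u$ is the weak limit of $\sqrt{\rho_n}\,u_n$. Consequently $\sqrt\rho\,u\in L^2(\R^N)$, the pair $U^j:=(s,\vp)$ belongs to $X$, and each $\phi_\lambda$ is a representative of $\vp$.

Let $w^j_\lambda$ be the density \eqref{eq:w} of $U^j$ formed with $\phi_\lambda$. Since $\rho|v|^2\le|\Lambda|^2$, the second expression in \eqref{eq:w} shows that for every $R$,
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}\int_{B_R(y_n^j)}\big(w_{n,\lambda}+b(\rho_n-1)^2\big)\le\int_{B_R(0)}\big(w^j_\lambda+b(\rho^j-1)^2\big).
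\end{equation}
A diagonal argument gives one subsequence which works for all $j$.

\emph{Step 3: summation.} The estimate for $T$ follows from weak lower semicontinuity on disjoint balls. Let $J\ge J_\eps$ and $R\ge R_\eps$. We use \eqref{eq:usc} on the balls $B_R(y_n^j)$, $j\le J$, and \eqref{eq:wpt}, \eqref{eq:meas}, \eqref{eq:tight} outside them. Letting $R\to\infty$, we obtain
\[
\limsup_{n\to\infty}W_b(U_n)\le\sum_{j=1}^JW_b(U^j)+C\lambda\eps+\frac C\lambda .
\]
The sum does not depend on $\lambda$. Now let $J\to\infty$, then $\eps\to0$, and finally $\lambda\to\infty$.
\end{proof}

\section{Minimization over the Poho\v{z}aev set}\label{sec:min}

\subsection{The dilation and the ground state level}

For $U\in X$ and $\theta>0$ let
\[
U_\theta:=\big(s(\cdot/\theta),\,\theta\vp(\cdot/\theta)\big).
\]
Then $T(U_\theta)=\theta^{N-2}T(U)$ and $W(U_\theta)=\theta^NW(U)$. Consequently $\theta\frac d{d\theta}I(U_\theta)=NM(U_\theta)$, where
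\begin{equation}\label{eq:M}
M:=\frac{N-2}NT-W=I-\frac2NT,\qquad\cM:=\{U\in X\ :\ T(U)>0,\ M(U)=0\}.
\end{equation}
We call $\cM$ the Poho\v{z}aev set, and we consider
\[
m:=\inf\{T(U)\ :\ U\in X,\ T(U)>0,\ M(U)\le0\}.
\]
A \emph{minimizer} is an element of this set with $T(U)=m$.

The set is not empty. Indeed, consider a drop moving with speed $c$ inside a shell of vacuum:
\[
s:=s_*\min\big\{\big||x|-R\big|,1\big\},\qquad\vp:=cx_1\one_{B_R(0)} .
\]
This pair lies in $X$, and $0$ is a representative of $\vp$. We have $W=\frac{c^2}2|B_R|+O(R^{N-1})$ and $T=O(R^{N-1})$. So $M<0$ for large $R$.

\subsection{Minimizers are critical points}

Write $T_i:=\frac12\int|\partial_is|^2$ and $A_2:=\frac12\int\rho u_2^2=\frac12\int\rho v_2^2$. For $U,\wh U\in X$ put
\[
d(\wh U,U):=|\wh T-T|+|\wh T_2-T_2|+|\wh A_2-A_2|+|\wh W-W| .
\]
Given $\xi\in\cC_c^\infty(\R^N;\R^N)$, the \emph{inner variation} $U^t$ of $U$ is defined for small $|t|$ by
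\[
(s^t,\Phi^t):=(s,\Phi)\circ(\mathrm{id}+t\xi)^{-1}.
\]
It belongs to $X$. By \eqref{eq:w} and a change of variables, $T$, $T_2$, $A_2$ and $W$ are smooth functions of $t$ along it. In particular $d(U^t,U)=O(t)$.

\begin{Prop}\label{prop:nat}
Every minimizer belongs to $\cM$. If $U$ is a minimizer, then after replacing $U$ with a suitable $U_\theta$ when $N=2$, there are $C,d_0>0$ such that
\begin{equation}\label{eq:nat}
I(\wh U)\ge I(U)-C\,d(\wh U,U)^2\qquad\text{for all }\wh U\in X\text{ with }d(\wh U,U)\le d_0 .
\end{equation}
\end{Prop}

\begin{proof}
Let $N\ge3$. If $M(U)<0$, then $U_\theta$ is admissible and $T(U_\theta)<m$ for $\theta<1$ close to $1$. So $M(U)=0$. If $\wh T>0$ and $\wh W>0$, then $\wh U_\theta\in\cM$ for $\theta^2=(N-2)\wh T/(N\wh W)$, whence $\theta^{N-2}\wh T\ge m$. This is equivalent to
\[
I(\wh U)\ge\wh T-\frac{N-2}N\,m\,\big(\wh T/m\big)^{\frac N{N-2}},
\]
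and the last inequality is also true when $\wh W\le0$. Its right-hand side is a smooth function of $\wh T>0$, which attains its maximum $2m/N=I(U)$ at $\wh T=m$. This gives \eqref{eq:nat}.

Let now $N=2$, so that the constraint reads $W\ge0$. We write $d:=d(\wh U,U)$.

\emph{Step 1: no minimizer $U$ satisfies $\wh T\ge m-Cd^2$ for all $\wh U$ with $d$ small.} Otherwise $T$ is stationary under inner variations, that is, $\div(\nabla s\otimes\nabla s-\frac12|\nabla s|^2\mathrm{Id})=0$. Then $(\partial_1s-i\partial_2s)^2$ is an entire holomorphic function. It is integrable, so it vanishes. This contradicts $T(U)>0$.

If $W(U)>0$, then every $\wh U$ with $d$ small is admissible, and $\wh T\ge m$. By Step 1 this is impossible. Hence $W=0$ for every minimizer. Consequently $W(s,\vp+t\eta)\le0=W(U)$ for all $t\in\R$ and $\eta\in\cC_c^\infty(\R^2)$, and so $\div(\rho v)=0$.

\emph{Step 2: $A_2(U)>0$.} Suppose that $u_2=0$. Then the $L^2$ function $\rho u_1-c(\rho-1)$ does not depend on $x_1$, so it vanishes. Thus $s>0$ a.e. and $u_1=k(s):=c(1-1/\rho)$, where $k'>0$.

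Let $\zeta,\zeta_1$ be cut-offs with $\zeta_1=1$ near the support of $\zeta$, and let $\eta\in\cC_c^\infty(\R^2)$. The Jacobian of the two $H^1_\loc$ functions $\zeta_1(s)\psi(\vp)$ and $\zeta(s)\eta$ has zero integral. Letting $\psi$ tend to the identity, we get
\[
0=\int u_1\,\partial_2\big(\zeta(s)\eta\big)=-\int k'(s)\zeta(s)\eta\,\partial_2s .
\]
Therefore $\partial_2s=0$. Since $s-s_*\in L^2$, we obtain $s\equiv s_*$, a contradiction.

\emph{Step 3: the projection.} The stretched pair $\wh U(x_1,x_2/t)$ has
\begin{equation}\label{eq:stretch}
T=t\,\wh T_1+t^{-1}\wh T_2,\qquad W=t\,(\wh W+\wh A_2)-t^{-1}\wh A_2 .
\end{equation}
For small $d$ choose
\[
t:=\bigg(\frac{\wh A_2}{\wh A_2+\wh W}\bigg)^{1/2}=1-\frac{\wh W}{2A_2(U)}+O(d^2).
\]
Then the stretched pair lies in $\cM$, and therefore
\begin{equation}\label{eq:mu}
m\le\wh T-\mu\wh W+Cd^2,\qquad\mu:=\frac{T_1(U)-T_2(U)}{2A_2(U)} .
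\end{equation}
By \eqref{eq:stretch}, stretching $U$ itself with $t>1$ gives an admissible pair. Hence $T_1(U)\ge T_2(U)$, that is, $\mu\ge0$. Step 1 excludes $\mu=0$.

Take $\theta:=\sqrt\mu$. Then $U_\theta$ is a minimizer with $I(U_\theta)=m$, and $I(\wh U_\theta)=\wh T-\mu\wh W$. Since $d(\wh U_\theta,U_\theta)$ is comparable to $d(\wh U,U)$, inequality \eqref{eq:mu} is \eqref{eq:nat} for $U_\theta$.
\end{proof}

\begin{Lem}\label{lem:EL}
Let $U\in X$ satisfy \eqref{eq:nat} and $\rho\le\bar\rho$. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\div(\rho v)=0$ and $\div S=0$ in $\mathcal D'(\R^N)$;
\item $\Delta(s^2/2)\ge C^{-1}e-C$ in $\mathcal D'(\R^N)$;
\item $\int\big(\nabla s\cdot\nabla\eta+\eta\frac\rho\kappa\cB\big)=0$ for every compactly supported $\eta\in H^1\cap L^\infty$ which vanishes on $\{s<\eps\}$ for some $\eps>0$;
\item there is $r_0>0$ such that, if $\wh U\in X$ coincides with $U$ outside a ball $B$ of radius $r\le r_0$ and $\wh s\le\bar s$, then
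\[
\int_Be\le2\int_B\wh e+Cr^N .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:nat}, the derivative of $I$ at $t=0$ vanishes along every family $U^t$ for which it exists and $d(U^t,U)=O(t)$. We compute it from \eqref{eq:local}. The families $(s,\vp+t\eta)$, with $\eta\in\cC_c^\infty$, and the inner variations give (i).

The family $((1+t\eta)s,\vp)$ lies in $X$ by \eqref{eq:chain}. Since $s/\kappa(s)$ and $\rho G_c'(\rho)$ are bounded, we can differentiate under the integral sign. We get
\begin{equation}\label{eq:s2}
\int\Big(\nabla s\cdot\nabla(s\eta)+\eta\,\frac s\kappa\,\rho\cB\Big)=0 .
\end{equation}
As $s/\kappa$ is also bounded from below, this gives (ii). By mollification, \eqref{eq:s2} extends to compactly supported $\eta\in H^1\cap L^\infty$. Replacing $\eta$ with $\eta/\max\{s,\eps\}$ gives (iii).

For (iv) we may assume $\int_B\wh e\le\int_Be$. Then $d(\wh U,U)\le C(\int_Be+r^N)$. This is small for small $r_0$, uniformly in the center of $B$, because $e$ is bounded by a constant plus an integrable function. By \eqref{eq:local} and \eqref{eq:nat},
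\[
\int_Be\le\int_B\wh e+Cr^N+C\Big(\int_Be+r^N\Big)^2,
\]
and the last term can be absorbed.
\end{proof}

\subsection{Existence of a minimizer}

\begin{Prop}\label{prop:exist}
There is a minimizer with $\rho\le\bar\rho$. In particular $m>0$.
\end{Prop}

\begin{proof}
Let $(U_n)$ be a minimizing sequence. After truncation we may assume $\rho_n\le\bar\rho$.

If $N\ge3$, then $\frac{N-2}NT(U_n)\le W(U_n)$. So \eqref{eq:coer} shows that $T(U_n)$ and $W(U_n)$ stay away from zero, and that $A(U_n)$ and $\|\rho_n-1\|_2$ are bounded. If $N=2$, we dilate $U_n$ so that $\|\rho_n-1\|_2=1$. This changes neither $T$ nor the sign of $W$, and \eqref{eq:coer} bounds $A(U_n)$. In both cases
\[
\liminf_{n\to\infty}W_\beta(U_n)>0 .
\]

Apply Proposition~\ref{prop:prof}. By \eqref{eq:coer}, a profile with $T(U^j)=0$ satisfies $W_\beta(U^j)\le0$ and $M(U^j)\ge0$. Taking $b=\beta$, we see that $T(U^j)>0$ for at least one $j$. Taking $b=0$, we get
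\[
\limsup_{J\to\infty}\sum_{j=1}^JM(U^j)\le\liminf_{n\to\infty}M(U_n)\le0 .
\]
Hence there is $j$ with $T(U^j)>0$ and $M(U^j)\le0$. Since also $T(U^j)\le m$, this profile is a minimizer.
\end{proof}

\section{Regularity of minimizers}\label{sec:reg}

Let $U$ be a minimizer with $\rho\le\bar\rho$ which satisfies \eqref{eq:nat}. Write
\[
Y:=(s,\Phi),\qquad \cE(x,r):=r^{2-N}\int_{B_r(x)}e,\qquad s_{x,r}:=\fint_{B_r(x)}s .
\]
Fix $\sigma\in(0,\bar s)$ and put $\ell:=\sigma/4$. For $q=(q_1,q_2)\in\R^2$ let $D_q:=\min\{|Y-q|,\ell\}$. In the next two lemmas the constants may depend on $U$ and $\sigma$, but not on the ball or on $q$.

\subsection{A Caccioppoli inequality}

\begin{Lem}\label{lem:cacc}
If $q_1\in[\sigma/2,\bar s]$ and $R\le r_0$, then
\[
\cE(x_0,R/2)\le C\fint_{B_R(x_0)}D_q^2+CR^2\qquad\text{for every }x_0\in\R^N .
\]
\end{Lem}

\begin{proof}
Let $x_0=0$. Take smooth functions $a,b:\R^2\to[0,1]$ supported in $B_\ell(q)$, with $a(q)=1$ and $b=1$ near the support of $a$. We choose them as translates of fixed functions. Let $R/2\le r_1<r_2\le R$ and $\bar r:=(r_1+r_2)/2$. Choose $\chi\in\cC_c^\infty(B_{r_2}\setminus\overline{B_{r_1}})$ with $0\le\chi\le1$, $\chi=1$ near $\partial B_{\bar r}$ and $|\nabla\chi|\le C/(r_2-r_1)$. Define
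\[
(\wh s,\wh\Phi):=\begin{cases}
\big((1-\chi)s+\chi q_1a(Y),\ \Phi-\chi b(Y)(\Phi-q_2)\big)&\text{if }|x|\ge\bar r,\\[2pt]
\big((1-\chi)q_1+\chi q_1a(Y),\ q_2\big)&\text{if }|x|<\bar r .
\end{cases}
\]
Near $\partial B_{\bar r}$ both formulas give $\wh s=q_1a(Y)$, and both give $\wh\Phi=q_2$ wherever $\wh s>0$. In other words, $\wh\Phi$ jumps only across vacuum. Therefore $\wh s$, and $\zeta(\wh s)\psi(\wh\Phi)$ for $\zeta,\psi$ as in \eqref{eq:X}, are functions of $(x,s,\Phi)$ to which \eqref{eq:chain} applies. It follows that $\wh U\in X$. Clearly $\wh s\le\bar s$, $\wh U=U$ outside $B_{r_2}$, and $\wh e=0$ in $B_{r_1}$.

Where $Y\in B_\ell(q)$, we have $s\ge\sigma/4$, and so $|\nabla s|^2+|v|^2\le Ce$. Moreover
\[
|q_1a(Y)-s|+|1-a(Y)|+b(Y)|\Phi-q_2|\le CD_q
\]
everywhere. Where $Y\notin B_\ell(q)$ and $|x|\ge\bar r$, we have $\wh s\le s$ and $\wh\rho|\wh v|^2\le\rho|v|^2$. Together these facts give $\wh e\le Ce+C|\nabla\chi|^2D_q^2$. By Lemma~\ref{lem:EL}\,(iv),
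\[
\int_{B_{r_1}}e\le C\int_{B_{r_2}\setminus B_{r_1}}e+\frac C{(r_2-r_1)^2}\int_{B_R}D_q^2+CR^N .
\]
Add $C\int_{B_{r_1}}e$ to both sides and divide by $C+1$. The claim now follows from the standard iteration lemma \cite[Lemma 6.1]{Gi}.
\end{proof}

\subsection{Small energy excludes vacuum}

\begin{Lem}\label{lem:eps}
There is $\eps_\sigma>0$ with the following property. If $\cE(x,r)+r<\eps_\sigma$ and $s_{x,r}>2\sigma$, then near $x$ the functions $s$ and $\Phi$ are smooth and $s\ge\sigma$, after a modification on a null set. Moreover
\[
|s(x)-s_{x,r}|\le C\big(\cE(x,r)+r\big)^{1/2}.
\]
\end{Lem}

\begin{proof}
We first find $\theta\in(0,\frac14)$ such that, whenever $s_{x,r}\ge\sigma$ and $\eps:=\cE(x,r)+r$ is small enough,
\begin{equation}\label{eq:decay}
\cE(x,\theta r)+\theta r\le\eps/2 .
\end{equation}

\emph{Step 1: choice of a base point.} Let $\Phi_0$ be a median of $\Phi$ on $B_r(x)$, and put $q^0:=(s_{x,r},\Phi_0)$. Take a cut-off $\zeta$ equal to $1$ on $[\sigma/2,\infty)$. Each of the two functions $\zeta(s)\min\{(\Phi-\Phi_0)_\pm,\ell\}$ vanishes on at least half of $B_r(x)$, and its gradient is bounded by $C\sqrt e$. Apply the Poincar\'e inequality to these functions and to $s-s_{x,r}$. Since $|s-s_{x,r}|\ge\ell$ where $s<\sigma/2$, we obtain
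\begin{equation}\label{eq:D0}
\fint_{B_r(x)}D_{q^0}^2\le C\eps .
\end{equation}

\emph{Step 2: an almost harmonic function.} Let $\vartheta\in\cC_c^\infty(B_{2\ell}(0))$ satisfy $0\le\vartheta\le1$ and $\vartheta=1$ on $B_\ell(0)$. Define $H:\R^2\to\R^3$ by
\[
H(z):=\big(\vartheta(z-q^0)\,(z-q^0),\ 1-\vartheta(z-q^0)\big).
\]
Then $H(q^0)=0$, $H$ is constant on $\{z_1\le\sigma/2\}$, and $|H(Y)|\le CD_{q^0}$. Also
\begin{equation}\label{eq:H}
\min\{|z-q|,\ell\}\le C|H(z)-H(q)|\qquad\text{for }z\in\R^2,\ |q-q^0|\le\ell/2 .
\end{equation}
For $z\in B_\ell(q^0)$ this is clear. For other $z$ one checks it separately when $\vartheta(z-q^0)\le\frac34$ and when $\vartheta(z-q^0)>\frac34$.

Put $h:=H(Y)$, so that $|\nabla h|^2\le Ce$. For $\eta\in\cC_c^\infty$, use $\eta H_s(Y)$ as a test function in Lemma~\ref{lem:EL}\,(iii), and $\eta H_\Phi(Y)/\rho$ in the equation $\div(\rho v)=0$. This gives
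\[
\Delta h=\frac\rho\kappa\cB\,H_s(Y)+\nabla s\cdot\nabla\big(H_s(Y)\big)+\rho v\cdot\nabla\big(H_\Phi(Y)/\rho\big),
\]
and hence $|\Delta h|\le C(e+1)$.

\emph{Step 3: decay.} Rescale $B_r(x)$ to the unit ball $B_1$. By Step 2 and \eqref{eq:D0},
\[
\|h\|_{H^1(B_1)}^2+\|\Delta h\|_{L^1(B_1)}\le C\eps .
\]
Write $h=h_0+h_1$, with $h_0$ harmonic and $h_1\in H^1_0(B_1)$. By duality $\|h_1\|_{L^1}\le C\eps$. By the Sobolev inequality $\|h_1\|_{L^k}\le C\eps^{1/2}$ for some $k>2$. Interpolation gives $\|h_1\|_{L^2}^2\le C\eps^{1+\nu}$ for some $\nu=\nu(N)\in(0,1)$. The interior estimates for $h_0$ now yield $|h_0(0)|^2\le C\eps$ and
\[
\fint_{B_{2\theta}}|h-h_0(0)|^2\le\Theta:=C\theta^2\eps+C\theta^{-N}\eps^{1+\nu}.
\]
Choose a point of $B_{2\theta}$ at which $|h-h_0(0)|^2\le\Theta$ and $s\le\bar s$, and let $q$ be the value of $Y$ there. If $\eps$ is small in terms of $\theta$, then $|H(q)|$ is small. So \eqref{eq:H}, used with the base point $q^0$, gives $|q-q^0|\le\ell/2$. In particular $q_1\in[\sigma/2,\bar s]$. Using \eqref{eq:H} again, we get $\fint_{B_{2\theta}}D_q^2\le C\Theta$. By Lemma~\ref{lem:cacc},
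\[
\cE(x,\theta r)+\theta r\le C\theta^2\eps+C\theta^{-N}\eps^{1+\nu}+C\eps^2+\theta\eps .
\]
We choose first $\theta$ and then $\eps$ small, and obtain \eqref{eq:decay}.

\emph{Step 4: iteration.} By the Poincar\'e inequality, $|s_{x,\theta r}-s_{x,r}|\le C\cE(x,r)^{1/2}$. If $s_{x,r}>2\sigma$ and $\eps_\sigma$ is small, induction gives for every $i\in\N$
\[
\cE(x,\theta^ir)+\theta^ir\le2^{-i}\eps,\qquad|s_{x,\theta^ir}-s_{x,r}|\le C\eps^{1/2}\le\sigma .
\]
The hypotheses of the lemma also hold at all points close to $x$. By Morrey's lemma, $s$ is H\"older continuous near $x$, and $s\ge\sigma$ there. The estimate for $s(x)$ follows by letting $i\to\infty$.

Near $x$ we now have $v\in L^2$. By \eqref{eq:X} and the Poincar\'e inequality for truncations of $\Phi$, we get $\Phi\in H^1$ and $\nabla\Phi=v$ there. The equation $\div(\rho\nabla\Phi)=0$ has a H\"older coefficient, so $\nabla\Phi$ is H\"older continuous. Then $\Delta s=\frac\rho\kappa\cB$ gives $s\in\cC^{2,\alpha}$ for some $\alpha>0$. Smoothness follows by iterating the Schauder estimates.
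\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}

Propositions~\ref{prop:exist} and~\ref{prop:nat} provide a minimizer $U\in\cM$ with $\rho\le\bar\rho$ which satisfies \eqref{eq:nat}.

By Lemma~\ref{lem:EL}\,(ii), the locally bounded function $s^2+C|x|^2$ is subharmonic, and its Laplacian dominates $C^{-1}e$. We choose the representative of $s$ given by $s(x)^2=\lim_{r\to0}\fint_{B_r(x)}s^2$. It is upper semicontinuous. We claim that $\cE(x,r)\to0$ as $r\to0$, for every $x$. For $N=2$ this is obvious. For $N\ge3$, the Riesz decomposition of a locally bounded subharmonic function shows that $|x-\cdot|^{2-N}e$ is locally integrable, and the claim follows. By the Poincar\'e inequality we also have $s_{x,r}\to s(x)$.

If $s(x)>0$, then Lemma~\ref{lem:eps} with $\sigma=s(x)/3$ shows that $s$ and $\vp$ are smooth near $x$. If $s(x)=0$, then $s$ is continuous at $x$, being nonnegative and upper semicontinuous. So $s$ is continuous on $\R^N$.

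Next fix a small $r$. As $|x|\to\infty$, we have $s_{x,r}\to s_*$ and $\limsup\cE(x,r)\le Cr^2$. Lemma~\ref{lem:eps} with $\sigma=s_*/3$ gives
\[
\limsup_{|x|\to\infty}|s(x)-s_*|\le Cr^{1/2}.
\]
Since $r$ is arbitrary, $\rho\to1$ at infinity.

We have proved \eqref{W1}, and \eqref{W2} holds because $U\in X$. Lemma~\ref{lem:EL}\,(iii) gives \eqref{eq:Bern}. Then Lemma~\ref{lem:EL}\,(i) and Lemma~\ref{lem:stress}\,(i) give \eqref{eq:TW}. Thus $U$ is a traveling wave, and it is nonconstant because $T(U)=m>0$.

On $\cM$ we have $I=\frac2NT\ge\frac2Nm=I(U)$, which proves (i). By Lemma~\ref{lem:stress}\,(ii), every nonconstant classical wave with speed $c$ belongs to $\cM$. This proves (ii). \qed

\section{Cavitation of slow waves}\label{sec:cav}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Now $s=\kappa=\rho$. Let $(\rho,\vp)$ be a traveling wave with speed $c\in(0,c_s)$ and $\cH^{N-1}(Z)=0$. We show that it is constant if $c$ is small. In this proof the constants depend only on $N$ and $p$. By Lemma~\ref{lem:stress}\,(i) we have $\rho\le\bar\rho$. By \eqref{A4},
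\begin{equation}\label{eq:G}
(\rho-1)^2\le CG(\rho),\qquad|G'(\rho)|\le C|\rho-1|\qquad\text{for }0<\rho\le\bar\rho .
\end{equation}

\emph{Step 1: the potential does not jump.} Let $0\le\eta\in H^1\cap L^\infty$ have compact support. Test \eqref{eq:Bern} with $\eta h_t(\rho)$, where $h_t$ is given by \eqref{eq:ht}, and drop the nonnegative term $\eta h_t'(\rho)|\nabla\rho|^2$. Since $\cB\ge\frac14|u|^2-C$, Fatou's lemma gives, as $t\to0$,
\begin{equation}\label{eq:ineq}
\int\eta\Big(\frac12|u|^2-cu_1+G'(\rho)\Big)\le-\int\nabla\rho\cdot\nabla\eta .
\end{equation}
For $x\in\R^N$, let $\eta_x$ be the translate to $x$ of a fixed function in $\cC_c^\infty(B_2(0))$ which takes values in $[0,1]$ and equals $1$ on $B_1(0)$. For $\eta=\eta_x$, the right-hand side of \eqref{eq:ineq} equals $\int\rho\Delta\eta_x$, which is at most $C$. Hence
\begin{equation}\label{eq:uL2}
\int_{B_1(x)}|u|^2\le C\qquad\text{for every }x\in\R^N .
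\end{equation}
Because $\cH^{N-1}(Z)=0$, almost every line parallel to a coordinate axis misses $Z$. So the truncations of $\vp$ are absolutely continuous on these lines, and by \eqref{eq:uL2} they belong to $H^1_\loc(\R^N)$. The Poincar\'e inequality then gives $\vp\in H^1_\loc(\R^N)$. By Lemma~\ref{lem:stress}\,(ii),
\begin{equation}\label{eq:ids}
2A=cP=c\int(\rho-1)u_1,\qquad A=V+\frac{N-2}NT .
\end{equation}
In particular $V\le A$, and $T\le3A$ if $N\ge3$.

\emph{Step 2: the region of low density.} We claim that
\begin{equation}\label{eq:low}
\int_{\{\rho<1/2\}}|u|\le CA .
\end{equation}
Let $N\ge3$. Take $\eta=(\frac34-\rho)_+$ in \eqref{eq:ineq}. By \eqref{eq:G} we have $|\{\rho<\frac34\}|\le CV$, and so
\[
\int_{\{\rho<1/2\}}|u|^2\le C(T+V)\le CA .
\]
The Cauchy--Schwarz inequality gives \eqref{eq:low}.

Let $N=2$. Here \eqref{eq:ids} does not control $T$, so we argue locally. Put
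\[
a(x):=\int_{B_2(x)}\big((\rho-1)^2+\rho|u|^2\big).
\]
Take $\eta=\rho\eta_x$ in \eqref{eq:ineq}. Dropping the kinetic term and using \eqref{eq:G}, we get
\[
\int\eta_x|\nabla\rho|^2\le\frac12\int(\rho^2-1)\Delta\eta_x+\int\eta_x\rho\big(c|u|+|G'(\rho)|\big)\le Ca(x)^{1/2}.
\]
Since $\rho$ is bounded, also $\int_{B_1(x)}(\rho-1)^2\le Ca(x)^{1/2}$. The planar embedding $H^1(B_1)\subset L^8(B_1)$ yields
\[
\big|B_1(x)\cap\{\rho<\tfrac12\}\big|\le C\|\rho-1\|_{H^1(B_1(x))}^8\le Ca(x)^2 .
\]
Together with \eqref{eq:uL2}, this gives
\[
\int_{B_1(x)\cap\{\rho<1/2\}}|u|\le Ca(x).
\]
Integrating with respect to $x$ and using $\int a\le C(V+A)\le CA$, we obtain \eqref{eq:low}.

\emph{Step 3: conclusion.} By \eqref{eq:G}, \eqref{eq:ids} and \eqref{eq:low},
\[
2A\le c\int_{\{\rho\ge1/2\}}|\rho-1||u|+c\int_{\{\rho<1/2\}}|u|\le Cc\big(\sqrt{VA}+A\big)\le C_1cA .
\]
If $c<c_0:=\min\{2/C_1,\,c_s/2\}$, then $A=0$. Hence $V=0$ and $\rho\equiv1$.
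\end{proof}

\end{document}
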